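\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbf P}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Sign changes and real tangent circles]
{Sign changes and 160 real circles tangent to three conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Liu, Xu, and Yang found a strongly general triple of conics over \(\QQ\)
for which exactly \(160\) of the \(184\) tangent circles are real.  Their
proof relies on machine certificates.  We prove the same theorem, with a
different explicit triple, by an argument that can be checked by hand.  Two
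flags are placed close to one point of an ellipse, and the real solutions are
read off from the sign changes of a cubic discriminant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are \(184\) complex circles tangent to three general conics.  Breiding,
Lindberg, Ong, and Sommer \cite{BLOS} established this count, showed that
\(136\) of the circles can be real, and conjectured that no more can be.
Brysiewicz \cite{Bry} gave a numerically certified example with \(144\).  Liu,
Liu, Xu, and Yang \cite[Theorem~1.1]{LLXY} reached \(160\).  Their proof uses
twenty Sturm--Tarski sequences, \(184\) certified interval boxes, and five
Gr\"obner bases.  We give a proof that needs no computer.

Both counterexamples keep one conic fixed and replace the other two by thin
hyperbolas, each close to a flag, that is, a line with a marked point.  In the
limit there are \(46\) circles, and each accounts for four solutions.  This use
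of thin hyperbolas goes back to Fulton and to Ronga, Tognoli, and Vust
\cite{RTV}.  According to \cite{Bry}, the count \(136\) and the proposal to
degenerate only two conics already appear in a thesis of Vilmart.  We use the
same degeneration.  What is new is a position of the flags in which all \(46\)
circles can be located directly.

\subsection{Main result}

Strong generality is the transversality condition of \cite{LLXY}, recalled in
Section~\ref{sec:complete}.  Let \(M_\RR\) be the largest number of real
circles tangent to a strongly general real triple.

\begin{theorem}\label{thm:main}
Let \(0<\eps\le10^{-10^{15}}\) and \(0<\delta\le\eps^{10^{15}}\).  In the
Euclidean \((X,Y)\)-plane, the conics
\begin{equation}\label{eq:triple}
\begin{aligned}
 Q_0&:\quad \eps(X^2-XY+Y^2)+\eps^2X-Y=0,\\
 Q_1&:\quad \bigl(Y-\eps(4X-4)\bigr)^2
       =\eps^2\delta^2\bigl((X+10)^2-\delta^2\bigr),\\
 Q_2&:\quad \bigl(Y-\eps(8X+20)\bigr)^2
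       =\eps^2\delta^2\bigl((X+2)^2-\delta^2\bigr)
\end{aligned}
\end{equation}
are smooth and strongly general.  They have exactly \(160\) real tangent
circles, all of positive squared radius, and the same statements hold for every
real triple in a Euclidean neighborhood.  In particular,
\(\eps=10^{-10^{15}}\) and \(\delta=10^{-10^{30}}\) give such a triple over
\(\QQ\), and
\[
        160\le M_\RR\le184.
\]
\end{theorem}

The mechanism is as follows.  The limiting circles lie on five one-parameter
families, or branches.  Since the flags are almost tangent to the ellipse
\(Q_0\) near one point, so are the circles of moderate size on these branches.
When their curvature sweeps past that of \(Q_0\), the number of real
intersection points runs through \(2,4,2,4,2\), which forces four tangencies.
There are six such sweeps, and one of them contains two extra tangencies.
Fourteen more are forced by circles that are visibly disjoint from \(Q_0\).
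This gives \(24+2+14=40\) real circles.  The remaining six are nonreal and
come from three quadratic equations.

The five branches and their real counts \(6,10,12,4,8\) are those of
\cite{LLXY}.  Our configuration was suggested by the shape of the example
there, in which both lines are nearly tangent to an ellipse and one marked
point nearly lies on it.  The parameters in Theorem~\ref{thm:main} come from a
crude general bound and have far larger height than theirs.  We do not treat
the Grothendieck--Witt count of \cite{LLXY}, or the question whether \(160\)
is maximal.

\subsection{Outline of the paper}

Section~\ref{sec:complete} gives a criterion for strong generality, and
Section~\ref{sec:flags} shows how one limiting circle produces four.
Section~\ref{sec:chamber} states the count on the five branches and deduces
Theorem~\ref{thm:main}.  That count is proved in Section~\ref{sec:signs}.

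\section{Complete conics and strong generality}\label{sec:complete}

We use the same letter for a conic, its equation, and its symmetric matrix.
For a smooth conic \(Q\), put
\[
        \Delta_Q(C)=\Disc_t\det(tQ-C).
\]
This is a form of degree six in \(C\).  Real changes of coordinates and real
rescalings of \(Q\) or \(C\) multiply it by positive constants, which we
ignore.

After parametrizing \(Q\) by \(\PP^1\), the restriction \(C|_Q\) is a binary
quartic with resolvent cubic \(\det(tQ-C)\).  Hence \(\Delta_Q(C)\) is a
nonzero constant times the discriminant of \(C|_Q\).  It is nonzero exactly
when \(C\cap Q\) consists of four distinct points, and the roots of the cubic
then correspond to the three line pairs through these points.  For real
conics, the action of conjugation on the line pairs shows that
\begin{equation}\label{eq:sign-rule}
 \Delta_Q(C)<0\iff
 \text{the four points are distinct and exactly two are real.}
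\end{equation}

The space of complete conics is the blowup of \(\PP^5\) along the surface of
double lines.  Its points are the limits of pairs formed by a smooth conic and
its dual.  Let \(H\) be the hyperplane class and \(E\) the exceptional divisor.
We use the classical facts that the proper transform of the irreducible
hypersurface \(\Delta_Q=0\) has class \(6H-2E\), and that
\begin{equation}\label{eq:184}
        H^2(6H-2E)^3=184;
\end{equation}
see \cite[Chapter~8]{EH} and the proof of \cite[Proposition~2.1]{BLOS}.

The circles
\[
        C=z(X^2+Y^2)+uX+vY+w
\]
are cut out of \(\PP^5\) by two hyperplanes.  Given smooth conics
\(Q_0,Q_1,Q_2\), write \(\Delta_i=\Delta_{Q_i}\).  Let \(Z\) be the scheme of
complete conics cut out by the pullbacks of the two hyperplanes and the proper
transforms of the three hypersurfaces \(\Delta_i=0\).  Following \cite{LLXY},
the triple is \emph{strongly general} if \(Z\) is finite, reduced, and disjoint
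from \(E\), and each of its points is a smooth circle meeting each \(Q_i\) in
one double and two simple points.

Whenever \(Z\) lies in the chart \(z=1\), it is both projective and affine.
It is then finite, and has length \(184\) by \eqref{eq:184}.  This observation
is also used in the proof of \cite[Theorem~4.3]{LLXY}.  Put
\[
        J=\det\frac{\partial(\Delta_0,\Delta_1,\Delta_2)}{\partial(u,v,w)}.
\]

\begin{lemma}\label{lem:criterion}
Suppose that three smooth conics meet the line at infinity in six distinct
points, and that the \(\Delta_i\) have no common zero with \(z=0\) and
\((u,v)\ne(0,0)\).  Then \(Z\) lies in the chart \(z=1\).  The triple is
strongly general if and only if \(J\det C\) vanishes nowhere on \(Z\), and this
holds if \(Z\) contains \(184\) distinct smooth circles.
\end{lemma}

\begin{proof}
The only remaining circle with \(z=0\) is the double line at infinity.  For a
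complete conic above it, the dual conic consists of the lines through two
points of that line, possibly equal.  Every complete conic on the proper
transform of \(\Delta_i=0\) contains a point \(p\in Q_i\) such that
\(T_pQ_i\) belongs to its dual, since this condition is closed and holds for
smooth tangent conics.  The line at infinity is transverse to \(Q_i\), so
\(p\) must be one of the two points.  This cannot happen for all three conics.
Thus \(Z\) lies in the chart \(z=1\) and has length \(184\).

Now \(J\det C\) vanishes nowhere on \(Z\) exactly when \(Z\) is reduced and
consists of smooth circles, which is the case if it contains \(184\) of them.
Each \(d\Delta_i\) is then nonzero along \(Z\).  The differential of the
quartic discriminant vanishes at quartics with a triple root or two double
roots, so \(C|_{Q_i}\) has one double and two simple roots.
\end{proof}

\begin{lemma}\label{lem:open}
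The strongly general real triples form a Euclidean open set.  On this set the
number of real tangent circles is locally constant and at most \(184\), and
each of these circles has positive squared radius.
\end{lemma}

\begin{proof}
The complete conics lying over circles with \(z=0\) form a compact set.  If
\(Z\) avoids this set for one triple, it does so for nearby triples, and it
has length \(184\) for all of them.  The implicit function theorem continues
the \(184\) simple points, keeping the circles smooth, the real ones real, and
the nonreal ones nonreal.  The continued points exhaust \(Z\), and their
contacts have the required type by the last paragraph of the preceding proof.
Finally, the unique contact point of a real tangent circle with \(Q_0\) is
real, and a smooth real circle with a real point has positive squared radius.
\end{proof}

\section{Smoothing two flags}\label{sec:flags}

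In any real affine coordinates \((x,y)\), take two nonparallel real lines
\(L_i:y=\ell_i(x)\) and real points \(p_i=(x_i,\ell_i(x_i))\) different from
\(L_1\cap L_2\).  For \(i=1,2\), consider the hyperbola
\begin{equation}\label{eq:hyperbola}
 Q_i:\quad \eta^2=\delta^2(\xi^2-\delta^2),
 \qquad \xi=x-x_i,\quad \eta=y-\ell_i(x).
\end{equation}
A circle satisfies condition \(P_i\) if it passes through \(p_i\), and
condition \(L_i\) if it is tangent to \(L_i\).  A smooth circle satisfies both
only if it is tangent to \(L_i\) at \(p_i\).  Fix a smooth real conic \(Q_0\).
The next result is a version of \cite[Theorem~3.3]{LLXY} with no sign
conditions to verify.

\begin{proposition}\label{prop:split}
Let \(C_s\) be a holomorphic one-parameter family of circles satisfying one
fixed condition for each flag, and let \(s_0\) be a simple zero of
\(\Delta_0(C_s)\).  Suppose that \(C_*=C_{s_0}\) is smooth and is not tangent
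to \(L_i\) at \(p_i\) for either \(i\).  Then, for small \(\delta>0\), there
are four distinct smooth circles tangent to \(Q_0,Q_1,Q_2\) that tend to
\(C_*\) as \(\delta\to0\).  They are real if \(C_*\) is real, and nonreal
otherwise.
\end{proposition}

\begin{proof}
Work in the chart \(z=1\), whose tangent vectors are the affine-linear
functions on the plane.  For each flag we define a holomorphic function
\(g_i(C,\delta)\) near \((C_*,0)\) and a point \(m_i\in C_*\cap L_i\).

Suppose first that \(C_*\) touches \(L_i\) at the point \(m_i\) with
\(\xi=\xi_0\ne0\).  Restrict the equation \(C\) to the arc
\(\eta=\delta\xi\sqrt{1-\delta^2/\xi^2}\).  The resulting function of \(\xi\)
has a nondegenerate critical point near \(\xi_0\).  Let \(g_i(C,\delta)\) be
the critical value.  First derivatives of a critical value may be computed
with the critical point held fixed, so
\[
        \partial_\delta g_i(C_*,0)=\xi_0\,\partial_\eta C_*(m_i)\ne0.
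\]

Suppose instead that \(C_*\) passes through \(m_i=p_i\), so that
\(\partial_\xi C_*(p_i)\ne0\).  On the arc
\((\xi,\eta)=(\delta\sqrt{1+\lambda^2},\delta^2\lambda)\), the equation \(C\)
takes the form \(C(p_i)+\delta k(\lambda,C,\delta)\), where \(k\) is
holomorphic and
\[
        k(\lambda,C_*,0)=\partial_\xi C_*(p_i)\sqrt{1+\lambda^2}.
\]
Thus \(k\) has a nondegenerate critical point near \(\lambda=0\).  Let
\(g_i(C,\delta)\) be the value of \(C(p_i)+\delta k\) there.  Again
\(\partial_\delta g_i(C_*,0)\ne0\).

In both cases \(g_i(C,0)=0\) expresses the given flag condition, and its
differential at \(C_*\) is evaluation at \(m_i\).  Since \(Q_i\) depends only
on \(\delta^2\), either of the equations \(g_i(C,\pm\delta)=0\) makes \(C\)
tangent to \(Q_i\) when \(\delta\ne0\).

The points \(m_1,m_2\) are distinct, since a smooth circle cannot touch both
lines at \(L_1\cap L_2\).  Hence the two evaluations are independent.  Both
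vanish on the velocity of \(C_s\) at \(s_0\), and \(d\Delta_0\) does not.  By
the implicit function theorem, the system
\[
        \Delta_0(C)=g_1(C,\delta_1)=g_2(C,\delta_2)=0
\]
has a unique holomorphic solution \(C(\delta_1,\delta_2)\) near \(C_*\).  Its
two partial derivatives at the origin are independent, because
\(\partial_\delta g_i(C_*,0)\ne0\).  The four circles
\(C(\pm\delta,\pm\delta)\) are therefore distinct.  If \(C_*\) is real, so are
the system and its solution.  Smoothness and nonreality persist by continuity.
\end{proof}

\section{The chamber and a rational point}\label{sec:chamber}

From now on we use the coordinates \(x=X\), \(y=Y/\eps\), in which circles
have quadratic part proportional to \(x^2+\eps^2y^2\).  The conic \(Q_0\) of
\eqref{eq:triple} is the smooth ellipse \(q=0\), with interior \(q<0\), where
\[
        q=x^2-y-\eps x(y-1)+\eps^2y^2.
\]
The conics \(Q_1,Q_2\) are the hyperbolas \eqref{eq:hyperbola} for the flags
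\[
 \ell_1=4x-4,\quad p_1=(-10,-44),
 \qquad\qquad
 \ell_2=8x+20,\quad p_2=(-2,4).
\]
The lines meet at \(o=(-6,-28)\), and each marked point lies \(16\) units
above the other line.

We first list the five branches.  The circles through both marked points are
\[
 P_1P_2:\qquad s\bigl((x+2)(x+10)+\eps^2(y-4)(y+44)\bigr)=y-6x-16.
\]
Put \(N_{i,s}=(x-s)^2+\eps^2(y-\ell_i(s))^2\).  The circles tangent to \(L_i\)
at \(x=s\) are
\begin{equation}\label{eq:tangent-pencil}
        N_{i,s}=\gamma\,(y-\ell_i(x)),
\end{equation}
and such a circle is smooth exactly when \(\gamma\ne0\).  For \(i=1\), write
\(\sigma=s+6\) and \(\omega=x+6\).  On \(L_2\), equation
\eqref{eq:tangent-pencil} becomes
\[
 (1+64\eps^2)\omega^2-2\bigl((1+32\eps^2)\sigma+2\gamma\bigr)\omega
 +(1+16\eps^2)\sigma^2=0.
\]
It has a double root exactly when \(\gamma=\gamma_\pm\sigma\), where
\[
 2\gamma_\pm=-1-32\eps^2\pm\sqrt{(1+16\eps^2)(1+64\eps^2)}.
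\]
The two constants and the corresponding double roots satisfy
\begin{equation}\label{eq:gamma}
 \gamma_+=4\eps^2+O(\eps^4),\qquad
 \gamma_-=-1+O(\eps^2),\qquad
 \omega=\pm\sigma\bigl(1+O(\eps^2)\bigr).
\end{equation}
The other four branches are thus given by \eqref{eq:tangent-pencil} with
\[
\begin{array}{c|cccc}
 &P_1L_2&L_1P_2&L_1L_2^+&L_1L_2^-\\ \hline
 i&2&1&1&1\\
 \gamma&N_{2,s}(p_1)/16&N_{1,s}(p_2)/16&\gamma_+(s+6)&\gamma_-(s+6).
\end{array}
\]
On each branch, let \(C_s\) be the circle with parameter \(s\).

\begin{proposition}\label{prop:count}
For every sufficiently small \(\eps>0\), the five polynomials
\(\Delta_0(C_s)\) have only simple roots, distributed as follows:
\[
\begin{array}{c|ccccc}
 &P_1P_2&P_1L_2&L_1P_2&L_1L_2^+&L_1L_2^-\\ \hline
 \text{real}&6&10&12&4&8\\
 \text{nonreal}&0&2&0&4&0.
\end{array}
\]
The corresponding circles are smooth, and none is tangent to \(L_i\) at
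\(p_i\) for either \(i\).
\end{proposition}

The proof occupies Section~\ref{sec:signs}.\footnote{An upper bound of ten for
the point--line problem is quoted in \cite{Bry} from Vilmart's thesis, which we
have not seen.  The entry \(12\), here and in \cite[Proposition~4.1]{LLXY},
shows that this bound does not hold for ellipses.}

\begin{theorem}\label{thm:chamber}
If \(\eps>0\) is sufficiently small, and \(\delta>0\) is sufficiently small in
terms of \(\eps\), then the triple \eqref{eq:triple} is strongly general and
has exactly \(160\) real tangent circles.
\end{theorem}

\begin{proof}
Each circle of Proposition~\ref{prop:count} satisfies just one condition for
each flag, and the two \(L_1L_2\) branches share only the point circle at
\(o\).  Moreover, a circle on a branch determines its parameter.  So the
\(46\) circles are distinct, and exactly \(40\) are real.
Proposition~\ref{prop:split} turns them into \(184\) distinct smooth tangent
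circles, exactly \(160\) of them real.

It remains to check the hypotheses of Lemma~\ref{lem:criterion}.  The points
at infinity of the hyperbolas have slopes \(4\pm\delta\) and \(8\pm\delta\),
and those of \(Q_0\) are nonreal.  These six points are distinct for
\(0<\delta<1\).

A common zero of the \(\Delta_i\) with \(z=0\) and \((u,v)\ne(0,0)\) is the
union of the line at infinity and a finite line.  For each \(i\), the finite
line touches \(Q_i\) or contains one of its points at infinity.  In particular
it touches at least one hyperbola.  Suppose that such lines exist for a
sequence \(\delta\to0\), and pass to a limiting line.  A tangent
\(\alpha\xi+\beta\eta+\mu=0\) of \eqref{eq:hyperbola} satisfies
\(\mu^2=\delta^2\alpha^2-\delta^4\beta^2\), so a limit of tangents contains
\(p_i\).  The limiting line therefore contains one marked point, and either
contains the other or is parallel to the other flag line.  It is one of
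\[
        y=6x+16,\qquad y=4x+12,\qquad y=8x+36.
\]
These lines are real and meet \(x=0\) inside the ellipse.  None of them
touches \(Q_0\) or contains one of its points at infinity, a contradiction.
\end{proof}

To make the parameters explicit we use Koll\'ar's effective Nullstellensatz
\cite{Kollar}.  It states that if polynomials \(f_j\) of degree at most
\(d\), with \(d\ge3\), in \(n\ge2\) variables over a field \(K\) have no common
zero over \(\overline K\), then \(1=\sum h_jf_j\) for polynomials \(h_j\) over
\(K\) with \(\deg h_jf_j\le d^n\).  Combining it with Cramer's rule is a
standard way to bound heights; see the introduction of \cite{KPS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\Omega\) be the region of pairs \((\eps,\delta)\) in the statement.  It
is connected and contains pairs covered by Theorem~\ref{thm:chamber}.  By
Lemma~\ref{lem:open}, it suffices to prove strong generality throughout
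\(\Omega\).

Write circles as \(C=z(x^2+\eps^2y^2)+ux+vy+w\), use the equations \(q\) and
\eqref{eq:hyperbola} for the conics, and double all matrices to make their
entries integral.  Since \(\det C\) vanishes on \(z=0\),
Lemma~\ref{lem:criterion} shows that, for \(0<\eps,\delta<1\), the triple is
strongly general exactly when
\begin{equation}\label{eq:bad}
        \Delta_0=\Delta_1=\Delta_2=J\det C=0
\end{equation}
has no solution in any of the three charts \(z=1\), \(u=1\), \(v=1\).

Fix one chart.  There \eqref{eq:bad} consists of four polynomials \(f_j\) of
degree at most \(18\) in three variables, with coefficients in
\(\ZZ[\eps,\delta]\).  A solution over the algebraic closure of
\(K=\QQ(\eps,\delta)\) would give solutions for all parameters in a nonempty
Zariski-open set.  This is impossible, because the pairs in
Theorem~\ref{thm:chamber} are Zariski dense.  Hence \(1=\sum h_jf_j\) over
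\(K\), with \(\deg h_jf_j\le18^3\).  This is a solvable system of
\(\binom{18^3+3}{3}<10^{11}\) linear equations in the coefficients of the
\(h_j\).  By Cramer's rule, it has a solution with common denominator a nonzero
minor \(R\in\ZZ[\eps,\delta]\) of its matrix.  Wherever \(R\ne0\), the system
\eqref{eq:bad} has no solution in the chart.

Let the norm of a polynomial be the sum of the absolute values of its
coefficients; it is submultiplicative.  The entries of \(tQ_i-C\) have norm
below \(10^4\) and degree at most \(4\) in \((\eps,\delta)\).  So
\(\det(tQ_i-C)\), \(\Delta_i\), and \(J\det C\) have norms below \(10^{13}\),
\(10^{54}\), and \(10^{200}\), and degrees at most \(12\), \(48\), and \(150\)
in \((\eps,\delta)\).  With \(B=10^{14}\), it follows that \(R\) has degree
less than \(B\) and norm less than
\((10^{11}\cdot10^{200})^{10^{11}}<10^B\).

Among the monomials \(\delta^j\eps^k\) occurring in \(R\), choose the one with
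least \(j\), and then with least \(k\).  On \(\Omega\) we have
\(\delta\le\eps^{B+1}\), so every other monomial is at most \(\eps\) times this
one.  Consequently
\[
        |R|\ge\delta^j\eps^k(1-10^B\eps)>0
\]
on \(\Omega\).  This holds for each of the three charts.
\end{proof}

\section{Sign changes on the five branches}\label{sec:signs}

We now prove Proposition~\ref{prop:count}.  Write \(\Delta=\Delta_0\).  All
limits and estimates refer to \(\eps\to0\).

The degrees of the five polynomials \(\Delta(C_s)\) are at most
\begin{equation}\label{eq:degrees}
        6,\qquad12,\qquad12,\qquad8,\qquad8.
\end{equation}
Indeed, \(\Delta\) has degree six, and \(C_s\) is linear in \(s\) on the first
branch and quadratic on the next two.  On the last two, the quadratic, linear,
and constant parts of \(C_s\) have degrees at most \(0\), \(1\), and \(2\) in
\(s\).  There \(\det(tq-C_s)\) has degree at most two in \(s\), and its
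discriminant has degree at most eight.  To obtain the count, it is therefore
enough to find the stated numbers of distinct roots.

\subsection{The discriminant}

\begin{lemma}\label{lem:expansion}
Let \(C=a(x^2+\eps^2y^2)+bx+c-y\), where the complex numbers \(a,b,c\) are
bounded and may depend on \(\eps\).  Put \(e=1-a\) and \(D=b^2+4ec\).  Up to a
fixed positive factor, the following hold.
\begin{enumerate}
\item[(i)] \(\Delta(C)=\eps^2e^2(1-4e^2)D+O(\eps^3)\).
\item[(ii)] If \(e=O(\eps)\), then \(\Delta(C)=-4\eps^3b^3+O(\eps^4)\).
\item[(iii)] If \((a,b,c)=(1-r\eps,\,0,\,4r\eps)+O(\eps^2)\) with \(r\) fixed,
then
\[
        \Delta(C)=\eps^6(16r^4-359r^2+4)+O(\eps^7).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With \(t=1+\tau\) and \(\beta=b-\eps t\), we have
\[
 tq-C=(\tau+e)(x^2+\eps^2y^2)-\eps txy-\beta x-\tau y-c.
\]
Its determinant is \(-\varphi/4\), where
\[
 \varphi(\tau)=(\tau+e)(\tau^2+\eps^2\beta^2)+\eps t\tau\beta
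 +\eps^2c\bigl(4(\tau+e)^2-t^2\bigr).
\]
The coefficients of \(\varphi=\sum\varphi_k\tau^k\) are
\begin{gather*}
 \varphi_3=1+O(\eps^2),\qquad
 \varphi_2=e+O(\eps),\qquad
 \varphi_1=\eps b+O(\eps^2),\\
 \varphi_0=\eps^2\bigl(eb^2+c(4e^2-1)\bigr)+O(\eps^3).
\end{gather*}
Parts (i) and (ii) follow by substitution in
\[
 \Disc\varphi=\varphi_2^2(\varphi_1^2-4\varphi_2\varphi_0)
 -4\varphi_3\varphi_1^3+18\varphi_3\varphi_2\varphi_1\varphi_0
 -27\varphi_3^2\varphi_0^2.
\]
In case (iii),
\(\eps^{-3}\varphi(\eps\theta)=\theta^3+r\theta^2-\theta-4r+O(\eps)\), and the
limiting cubic has discriminant \(16r^4-359r^2+4\).
\end{proof}

On every branch except \(L_1L_2^+\), the circle \(C_s\) tends to a graph
\(y=f(x)=ax^2+bx+c\).  More precisely, after division by a scalar it has the
form in Lemma~\ref{lem:expansion}, with coefficients within \(O(\eps^2)\) of
those of \(f\).  This holds locally uniformly for complex \(s\) away from the
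pole of \(a\).  Since \(D\) is the discriminant of \(x^2-f(x)\), the limiting
values are
\begin{equation}\label{eq:limits}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
 &f(x)&a&D\\ \hline
 P_1P_2&6x+16+a(x+2)(x+10)&s&(8s+10)^2\\
 P_1L_2&8x+20+a(x-s)^2&16/(s+10)^2&a(13s^2+148s+820)\\
 L_1P_2&4x-4+a(x-s)^2&16/(s+2)^2&4a(s-2)^2\\
 L_1L_2^-&4x-4+a(x-s)^2&-1/(s+6)&4a(s-2)^2.
\end{array}
\end{equation}
The quadratic \(13s^2+148s+820\) has no real root.

Call a real interval of parameters a \emph{sweep} if \(a\) maps it bijectively
onto \([\frac14,2]\).  There are six sweeps: one on \(P_1P_2\), one on
\(L_1L_2^-\), and one on each side of the pole on \(P_1L_2\) and on
\(L_1P_2\).  Set aside the sweep of \(L_1P_2\) that contains \(s=2\).  On the
other five, \(D>0\).  At \(a=1\) their values of \(b\) are
\(18,36,20,16,18\), in the order of \eqref{eq:limits}, and all are positive.
By Lemma~\ref{lem:expansion}(i) and (ii), the signs of \(\Delta\) at
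\(a=\frac14,\frac34,1,\frac54,2\) form the string
\[
        \Sigma=(-,+,-,+,-).
\]

On the remaining sweep the signs at \(a=\frac14,\frac34,\frac54,2\) are the
same.  In place of the middle value, take \(s=2+2r\eps\) with \(r=-1,0,1\).
On this branch
\[
 (a,b,c)=\left(\frac{16}{(s+2)^2},\ \frac{4(s-2)^2}{(s+2)^2},\
 \frac{16s^2}{(s+2)^2}-4\right)+O(\eps^2),
\]
so Lemma~\ref{lem:expansion}(iii) applies, with leading coefficients
\(-339,4,-339\).  We obtain the longer string
\[
        \Sigma'=(-,+,-,+,-,+,-).
\]

\subsection{The forty real roots}

Mark a real circle by \(\varnothing\) if it has no real point on \(Q_0\), and
by \(\times\) if it has real points strictly inside and strictly outside
\(Q_0\).  Two observations supply such circles.

First, let \(T\) be the line \(y=-4x-4\), which passes through \(p_2\).  On the
parallel line \(y=-4x-4+\eps\) we have
\[
 q=\bigl(1+O(\eps)\bigr)(x+2)^2+O(\eps)(x+2)+5\eps+O(\eps^2),
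\]
with error terms independent of \(x\).  This is positive for all real \(x\).
Since \(Q_0\) contains the origin,
\begin{equation}\label{eq:halfplane}
        Q_0(\RR)\subset\{y>-4x-4+\eps\}.
\end{equation}
Every circle lying on or below \(T\) therefore has type \(\varnothing\).

Second, suppose that \(\gamma=\kappa\eps^2+O(\eps^4)\) in
\eqref{eq:tangent-pencil}, with \(s\) real and \(\kappa>0\) fixed.  Dividing by
\(\eps^2\) shows that the real points of the circle satisfy \(x=s+O(\eps)\),
and that the circle converges to the vertical segment of length \(\kappa\)
rising from \((s,\ell_i(s))\).

We apply these observations branch by branch.

\smallskip\noindent
\emph{The branch \(P_1P_2\).}
At \(s=-2\), Lemma~\ref{lem:expansion}(i) gives \(\Delta<0\).  The circle with
\(s=-5/(4-96\eps^2)\) is tangent to \(T\) at \(p_2\).  It contains \(p_1\), so
it lies on the lower side of \(T\).

\smallskip\noindent
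\emph{The branch \(P_1L_2\).}
At \(s=-10\) we have \(\gamma=16\eps^2\).  The circle converges to the segment
from \((-10,-60)\) to \(p_1\), which lies strictly below \(T\).

\smallskip\noindent
\emph{The branch \(L_1P_2\).}
The circle with \(s=-2\) contains \((-2,-12)\) and \(p_2\), so it is symmetric
about \(y=-4\).  This reflection carries \(L_1\) to \(T\).  Hence the circle
touches \(T\) at \(p_2\) from below.

\smallskip\noindent
\emph{The branches \(L_1L_2^\pm\).}
At \(s=-6\) the circle is the point \(o\), which is below \(T\).  In general
\(C_s\) is the image of \(C_{-5}\) under the homothety with center \(o\) and
ratio \(s+6\).  Since \(o\notin C_{-5}\), the type is \(\varnothing\) when
\(|s|\) is large in terms of \(\eps\).

On \(L_1L_2^-\), the circle with \(s=2\) has type \(\times\).  It contains
\((2,4)\), where \(q=-6\eps+16\eps^2<0\), and by \eqref{eq:gamma} it touches
\(L_2\) near \((-14,-92)\), where \(q>0\).

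On \(L_1L_2^+\), a circle with fixed \(s>-6\) converges to the vertical
segment from \(L_1\) to \(L_2\).  For \(s=0\) and \(s=3\) this segment crosses
the parabola \(y=x^2\), so the type is \(\times\).  For \(s=2\) the circle has
\(x=2+O(\eps)\) and \(y\ge\ell_1(x)\), with \(y\) bounded.  Along it,
\[
 q=(x-2)^2-(y-\ell_1(x))-\eps x(y-1)+\eps^2y^2\le-6\eps+O(\eps^2)<0.
\]
This circle is inside \(Q_0\) and has type \(\varnothing\).

\smallskip
In order of increasing \(s\), we have found
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
 \text{branch}&\text{signs and types}&\text{changes}\\ \hline
 P_1P_2&-,\ \varnothing,\ \Sigma&6\\
 P_1L_2&\Sigma,\ \varnothing,\ \Sigma&10\\
 L_1P_2&\Sigma,\ \varnothing,\ \Sigma'&12\\
 L_1L_2^+&\varnothing,\ \times,\ \varnothing,\ \times,\ \varnothing&4\\
 L_1L_2^-&\varnothing,\ \Sigma,\ \varnothing,\ \times,\ \varnothing&8.
\end{array}
\]
The number of zeros of \(C_s\) on the compact curve \(Q_0(\RR)\) is locally
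constant as long as none of them is multiple.  By \eqref{eq:sign-rule}, this
number differs at any two adjacent entries of the table.  At entries
\(+\), \(-\), and \(\varnothing\) there is no multiple real zero, and type
\(\times\) persists under small changes of \(s\).  Hence, strictly between any
two adjacent entries, some \(C_s\) touches \(Q_0\) at a real point.  This gives
the forty real roots.

\subsection{The six nonreal roots}

On \(P_1L_2\), consider the two nonreal roots of \(13s^2+148s+820\).  At these
points \(a=16/(s+10)^2\) is not a positive real number, so
\(e^2(1-4e^2)\ne0\).  They are thus simple zeros of the leading term in
Lemma~\ref{lem:expansion}(i).  By Hurwitz's theorem, \(\Delta(C_s)\) has a
root near each.

On \(L_1L_2^+\), put \(U=\eps x\), \(V=\eps^2y\), and \(S=\eps s\).  After
multiplication by \(\eps^2\), the equations \(q\) and \(C_s\) tend to
\[
        U^2-UV+V^2-V\qquad\text{and}\qquad(U-S)^2+V^2.
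\]
The determinant of the limiting pencil is
\(-\frac14t\bigl(t^2+(3S^2-2S-1)t-4S^2\bigr)\).  Its discriminant is a positive
multiple of
\[
        S^4\bigl((3S^2-2S-1)^2+16S^2\bigr).
\]
The second factor is positive for real \(S\).  It is the product of the
coprime quadratics \(3S^2-(2\pm4\sqrt{-1})S-1\), whose discriminants are
\(\pm16\sqrt{-1}\).  It therefore has four distinct nonreal roots, and these
persist for small \(\eps\).

\subsection{End of the proof}

The five polynomials are nonzero, and on each branch we have found as many
distinct roots as \eqref{eq:degrees} allows.  So there are no other roots, and
all of them are simple.  In particular, no circle of type \(\varnothing\)
corresponds to a root.

We next check smoothness.  On \(P_1P_2\) the roots are real and the circles
contain two real points, so only \(s=0\) has to be excluded.  This is done by
Lemma~\ref{lem:expansion}(i).  On \(P_1L_2\) and \(L_1P_2\), the coefficient
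\(\gamma\) is positive for real \(s\), and it has a nonzero limit at the two
nonreal roots.  On \(L_1L_2^\pm\) it vanishes only at \(s=-6\), which has type
\(\varnothing\).

Finally, there are six smooth circles that are tangent to one \(L_i\) at
\(p_i\) and satisfy a condition for the other flag.  By \eqref{eq:gamma}, they
are
\[
\begin{array}{lll}
 i=1:&s=-10\text{ on }L_1P_2,&s=-10\text{ on }L_1L_2^\pm;\\[2pt]
 i=2:&s=-2\text{ on }P_1L_2,&s=-6\pm4+O(\eps^2)\text{ on }L_1L_2^\pm.
\end{array}
\]
For the four that are not on \(L_1L_2^+\), table \eqref{eq:limits} gives
\(a\to\frac14\) and \(D\to144\), so \(\Delta\ne0\).  The circle with \(s=-10\)
on \(L_1L_2^+\) converges to the segment from \(p_1\) down to \((-10,-60)\),
and has type \(\varnothing\).  The last circle touches \(L_2\) at \(p_2\) from
below.  In the Euclidean \((X,Y)\)-plane its radius is \(\rho=O(\eps)\), and
the angle between \(L_2\) and \(T\) is \(\vartheta=O(\eps)\).  It rises above
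\(T\) by a distance \(\rho(1-\cos\vartheta)=O(\eps^3)\), which is
\(O(\eps^2)\) in the coordinate \(y\).  By \eqref{eq:halfplane}, it too has
type \(\varnothing\).  Thus none of the six circles corresponds to a root, and
Proposition~\ref{prop:count} is proved.\qed

\end{document}
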